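\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\QP}{\mathbb{QP}}
\newcommand{\Fmc}{\mathcal{F}}
\newcommand{\Hmc}{\mathcal{H}}
\newcommand{\Wmc}{\mathcal{W}}
\newcommand{\Xmc}{\mathcal{X}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ii}{\mathbf{i}}

\begin{document}

\title{Coordinates on the universal Hitchin component}
\author{Claude}
\date{Autonomous unpublished manuscript}

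\maketitle

\section{Introduction}
Let $n\geq 2$ and let $\Fmc$ be the manifold of complete flags in $\R^n$. A map from a subset of the circle $\RP^1$ to $\Fmc$ is positive if it sends cyclically ordered tuples of points to tuples of flags that are positive in the sense of Lusztig \cite{Lusztig} and Fock-Goncharov \cite{FG}. When $n=2$, the continuous positive maps on $\RP^1$ are the homeomorphisms of the circle. When $n=3$, they parameterize the boundaries of strictly convex $C^1$ domains in $\RP^2$, together with their tangent lines. The Hitchin representations of a closed surface group are those that admit an equivariant continuous positive map \cite{FG, Labourie}.

Cocompactness forces these equivariant maps to satisfy a uniformity condition, which makes sense without a group. If $\xi:\RP^1\to\Fmc$ is a continuous positive map and $g\in\PSL(2,\R)$, then the flags $\xi(g(\infty))$, $\xi(g(-1))$, $\xi(g(0))$, $\xi(g(1))$ are described up to projective transformations by a vector $\Phi_\xi(g)\in\R^{(n-1)^2}$ of logarithms of triple ratios and double ratios. We call $\xi$ \emph{quasisymmetric} if $\Phi_\xi$ is bounded, and \emph{symmetric} if $\Phi_\xi$ vanishes at infinity. The \emph{universal Hitchin component} $\Hmc_n$ is the set of quasisymmetric positive maps modulo $\PGL(n,\R)$, with the metric $\|\Phi_\xi-\Phi_{\xi'}\|_\infty$. The space $\Hmc_2$ is the universal Teichm\"uller space. Quasisymmetric maps in higher rank have been studied by Benoist \cite{Benoist} for convex domains, by Labourie-Toulisse \cite{LT} for the Einstein universe, and by Riestenberg-Smillie \cite{RS} for flags.

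Penner \cite{Penner} parameterized the order preserving maps from $\QP^1$ to the circle by shears along the edges of the Farey triangulation, and asked which shears come from quasisymmetric maps, and from other natural classes of homeomorphisms. He and Sullivan gave a sufficient condition for quasisymmetry, and \v{S}ari\'c \cite{Saric1, Saric2} later characterized the quasisymmetric maps, the symmetric maps and the homeomorphisms. Fock-Goncharov \cite{FG, FGconvex} extended Penner's parameterization to all $n$. They showed that the positive maps $\QP^1\to\Fmc$, modulo $\PGL(n,\R)$, are described by $n-1$ real numbers on each Farey edge and $\frac{(n-1)(n-2)}{2}$ real numbers on each Farey triangle. Denote the space of all such coordinates by $\Xmc$, and the map with coordinates $x\in\Xmc$ by $\xi_x$. Penner's question now asks for a description of $\Hmc_n$ inside $\Xmc$. To our knowledge this has been open for every $n\geq3$, including the case of convex domains.

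In this article we answer this question for all $n$. The coordinates on the edges and triangles around a vertex of the Farey triangulation fall into $n-1$ bi-infinite sequences, which we call \emph{rows} (see Definition \ref{def:row}). To a row $(y_j)_{j\in\Z}$ we attach positive weights $w_j$ with $w_{j-1}/w_j=e^{y_j}$. A \emph{window} $\omega$ consists of a row, a position $m\in\Z$ and an integer width $k\geq 1$, and we set
\begin{equation}\label{eq:s}
s_x(\omega):=\log\frac{w_m+w_{m+1}+\dots+w_{m+k-1}}{w_{m-1}+w_{m-2}+\dots+w_{m-k}}.
\end{equation}
This is an explicit function on the countable set $\Wmc$ of all windows at all vertices.

\begin{thm}\label{mainthm}
Let $n\geq2$ and $x\in\Xmc$.
\begin{enumerate}
\item The map $\xi_x$ extends to a quasisymmetric positive map if and only if $s_x\in\ell^\infty(\Wmc)$.
\item It extends to a symmetric positive map if and only if $s_x\in c_0(\Wmc)$.
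\item The map $\Hmc_n\to\ell^\infty(\Wmc)$ given by $[\xi_x]\mapsto s_x$ is a homeomorphism onto its image.
\end{enumerate}
\end{thm}

For $n=2$ there is one row at each vertex, and the boundedness of \eqref{eq:s} is \v{S}ari\'c's condition. For larger $n$, the invariants of a general quadruple of flags on the curve mix all the rows, and there are triple ratios to control as well as cross ratios. Theorem \ref{mainthm} says that no condition relating different rows is needed. As a consequence, we obtain a description of all planar convex domains whose Hilbert metric is Gromov hyperbolic, and coordinates on the Hitchin components of a class of surfaces of infinite type.

The first step of the proof is a criterion for continuity.

\begin{thm}\label{contthm}
Let $x\in\Xmc$ be bounded. Then $\xi_x$ extends to a continuous positive map on $\RP^1$ if and only if $\sum_{j\geq0}w_j=\sum_{j<0}w_j=\infty$ for every row.
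\end{thm}

We do not characterize continuity for unbounded coordinates, which \v{S}ari\'c does when $n=2$. This does not affect Theorem \ref{mainthm}, where the conditions imply that $x$ is bounded.

Our proof shares its outline with the argument in \cite{Saric1}: we rescale, and treat separately the scales that stay in a compact part of the modular surface and those that go out its cusp. The weights $w_j$ are the summands of the Goncharov-Shen potential \cite{GS}, which Huang-Sun \cite{HS} used as a horocyclic length in higher rank. They only record the entries of a unipotent matrix that lie immediately above the diagonal. We use total positivity to show that these entries control all the others, and determine them in any limit taken in the cusp.

Section 2 contains what we need about finite positive tuples of flags. In Section 3 we define rows and explain their geometric meaning. Theorem \ref{contthm} is proved in Section 4 and Theorem \ref{mainthm} in Section 5. The applications are given in Section 6.

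\section{Positive tuples of flags}
In this section, we recall total positivity and the Fock-Goncharov invariants. We then prove three lemmas on limits of positive tuples.

\subsection{Totally positive unipotent matrices}
We write $F^a$ for the $a$-dimensional subspace of a flag $F$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and define the flags $E$ and $O$ by
\[E^a=\langle e_1,\dots,e_a\rangle,\qquad O^a=\langle e_{n-a+1},\dots,e_n\rangle.\]
Let $U$ be the group of upper triangular unipotent matrices. The map $u\mapsto uO$ is a homeomorphism from $U$ to the set of flags transverse to $E$. For $a=1,\dots,n-1$, the function $\chi_a(u):=u_{a,a+1}$ is a homomorphism $U\to\R$.

For subsets $I=\{i_1<\dots<i_h\}$ and $J=\{j_1<\dots<j_h\}$ of $\{1,\dots,n\}$, let $u_{I,J}$ be the corresponding minor of $u$, and write $I\leq J$ if $i_l\leq j_l$ for all $l$. For $u\in U$ we have $u_{I,I}=1$, and $u_{I,J}=0$ unless $I\leq J$.

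\begin{definition}
Let $U_{\geq0}$ (resp.\ $U_{>0}$) be the set of $u\in U$ with $u_{I,J}\geq0$ (resp.\ $u_{I,J}>0$) for all $I\leq J$.
\end{definition}

By the Cauchy-Binet formula, $U_{\geq0}$ is a closed semigroup, and each minor of a product in $U_{\geq0}$ is at least the same minor of any factor. In particular, such a product lies in $U_{>0}$ as soon as one factor does. Let $\epsilon:=\mathrm{diag}(1,-1,1,\dots)$. By Jacobi's formula for the minors of an inverse, the map $u\mapsto\epsilon u^{-1}\epsilon$ preserves $U_{>0}$. The following facts are classical.

\begin{lem}\label{minors}
Let $v\in U_{\geq0}$.
\begin{enumerate}
\item If $a<l$, then $v_{a,l}\leq\chi_a(v)\,v_{a+1,l}$. Hence $0\leq v_{a,l}\leq\chi_a(v)\cdots\chi_{l-1}(v)$.
\item If $J$ is obtained from $I$ by replacing $a\in I$ with $a+1\notin I$, then $v_{I,J}=\chi_a(v)$.
\item A product of $n^2$ elements of $U_{\geq0}$, on each of which every $\chi_a$ is positive, lies in $U_{>0}$.
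\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) is clear if $l=a+1$, and otherwise says that $v_{\{a,a+1\},\{a+1,l\}}\geq0$. In (2), the submatrix is upper triangular, with one diagonal entry $\chi_a(v)$ and the others equal to $1$. For (3), let $I\leq J$. By repeatedly increasing the largest $i_l$ with $i_l<j_l$, we pass from $I$ to $J$ by fewer than $n^2$ moves as in (2). This gives a positive term in the Cauchy-Binet expansion of the $(I,J)$ minor of the product.
\end{proof}

\subsection{Triple ratios and double ratios}

\begin{definition}
An $m$-tuple of flags, $m\geq3$, is \emph{positive} if some element of $\PGL(n,\R)$ takes it to
\[(E,\ O,\ u_1O,\ u_1u_2O,\ \dots,\ u_1\cdots u_{m-2}O)\]
with $u_1,\dots,u_{m-2}\in U_{>0}$. We call the $u_i$ the \emph{increments}. Let $\Conf_m$ denote the space of positive $m$-tuples modulo $\PGL(n,\R)$.
\end{definition}

The stabilizer of $(E,O)$ is the diagonal group, and it acts on the increments by conjugation. So there is a unique projective transformation as in the definition for which $\chi_a(u_1)=1$ for all $a$. It depends continuously on the tuple, and we say that it puts the tuple in \emph{normal form}.

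Given three flags $A,B,C$, choose a basis adapted to each of them, and let $\alpha^a$, $\beta^b$, $\gamma^c$ be the wedge products of the first $a$, $b$, $c$ vectors of the respective bases. For $a+b+c=n$, put $\Delta_{a,b,c}:=\alpha^a\wedge\beta^b\wedge\gamma^c\in\bigwedge^n\R^n=\R$. We use the conventions of Bonahon-Dreyer \cite{BD}.

\begin{definition}
For positive integers with $a+b+c=n$, the \emph{triple ratio} is
\[T_{abc}(A,B,C):=\frac{\Delta_{a+1,b,c-1}\,\Delta_{a,b-1,c+1}\,\Delta_{a-1,b+1,c}}{\Delta_{a-1,b,c+1}\,\Delta_{a,b+1,c-1}\,\Delta_{a+1,b-1,c}}.\]
If $C'$ is a fourth flag, whose line is spanned by $\gamma'$, and $1\leq a\leq n-1$, the \emph{double ratio} is
\[D_a(A,B,C,C'):=-\frac{\alpha^a\wedge\beta^{n-a-1}\wedge\gamma^1}{\alpha^a\wedge\beta^{n-a-1}\wedge\gamma'}\cdot\frac{\alpha^{a-1}\wedge\beta^{n-a}\wedge\gamma'}{\alpha^{a-1}\wedge\beta^{n-a}\wedge\gamma^1}.\]
\end{definition}

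The double ratios are attached to the diagonal $(A,B)$ of the quadrilateral with vertices $(A,C',B,C)$.

\begin{thm}[Fock-Goncharov \cite{FG}]\label{FGthm}
\
\begin{enumerate}
\item Positivity is preserved by cyclic permutation, by reversal, and by passing to subtuples. For a positive triple, all the $\Delta_{a,b,c}$ are non-zero.
\item Fix a triangulation of the $m$-gon. The triple ratios of its triangles and the double ratios of its diagonals are positive on $\Conf_m$, and their logarithms define a homeomorphism from $\Conf_m$ onto a Euclidean space.
\end{enumerate}
\end{thm}

The vector $\Phi_\xi(g)$ in the introduction consists of these logarithms, for the diagonal joining $g(\infty)$ and $g(0)$. We give $\R^{(n-1)^2}$ the maximum norm. It is well-known that $\Phi_\xi=0$ when $\xi$ is the curve of osculating flags of the Veronese embedding.

\subsection{Limits of positive tuples}

\begin{lem}\label{squeeze}
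Let $(A_j,B_j,X_j,C_j)$ be positive quadruples. Suppose that $A_j\to A$, $B_j\to B$ and $C_j\to B$, where $A$ and $B$ are transverse. Then $X_j\to B$.
\end{lem}

\begin{proof}
After applying a convergent sequence of projective transformations, we may assume that $A_j=E$ and $B_j=O$. Write $X_j=v_jO$ and $C_j=u_jO$ with $u_j,v_j\in U$, so that $u_j\to1$. Some diagonal matrix conjugates both $v_j$ and $v_j^{-1}u_j$ into $U_{>0}$. Hence $|(v_j)_{i,l}|\leq|(u_j)_{i,l}|$ for all $i,l$, and $v_j\to1$.
\end{proof}

\begin{lem}\label{trap}
For every compact $K\subset\Conf_5$ there is a compact $K'\subset\Conf_4$ with the following property. If $(X,F_1,\dots,F_5)$ is positive and $[F_1,\dots,F_5]\in K$, then $[X,F_2,F_3,F_4]\in K'$.
\end{lem}

\begin{proof}
Put $(F_3,F_4,F_5,X,F_1,F_2)$ in normal form, with increments $u,v,v',u'$. Then $(F_3,F_4,F_5,F_1,F_2)$ is in normal form with increments $u,vv',u'$, so these three matrices lie in a compact subset of $U_{>0}$ that depends only on $K$. The entries of $v$ and $v'$ are bounded by those of $vv'$, so $v$ and $v'$ lie in a compact subset of $U_{\geq0}$. It follows that the increments $uv$ and $v'u'$ of $(F_3,F_4,X,F_2)$ lie in a compact subset of $U_{>0}$.
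\end{proof}

\begin{lem}\label{fan}
Let $v_1,v_2,\ldots\in U_{>0}$ and $u_k:=v_1\cdots v_k$. Then $u_kO\to E$ if and only if $\chi_a(u_k)\to\infty$ for all $a$.
\end{lem}

\begin{proof}
Suppose that $\chi_a(u_k)\to\infty$ for all $a$. Fix $h$, and view $h$-planes as points of $\mathbb P(\bigwedge^h\R^n)$. Let $[z^0]$ be an accumulation point of $u_kO^h$. By a diagonal argument, there is a subsequence along which $v_{m+1}\cdots v_kO^h$ converges to a point $[z^m]$ for every $m\geq0$. We may scale the vectors $z^m$ so that their coordinates $z^m_I$ are non-negative and $z^0=u_mz^m$, that is,
\[z^0_I=\sum_{J\geq I}(u_m)_{I,J}\,z^m_J.\]
Let $J$ be maximal among the indices with $z^0_J>0$. Since $z^m_I\leq z^0_I$ for all $I$, maximality gives $z^m_J=z^0_J$. If $J\neq\{1,\dots,h\}$, then $J$ is obtained from some $I$ as in Lemma \ref{minors}(2). Then $z^0_I\geq\chi_a(u_m)z^0_J$ for all $m$, which is impossible. Thus $[z^0]=E^h$.

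Conversely, suppose that $u_kO\to E$. The vector $p:=u_ke_n$ has positive entries, and $p_a\leq\chi_a(u_k)\,p_{a+1}$ by Lemma \ref{minors}(1). Write $u_kO=l_kE$ with $l_k$ lower triangular and unipotent, so that $l_k\to1$. The triple $(O,E,u_kO)$ is positive, so $l_k$ becomes an element of $U_{>0}$ when we reverse the order of the basis and rescale it. Since $p$ is proportional to $l_ke_1$, Lemma \ref{minors}(1) now gives $p_{a+1}\leq|(l_k)_{a+1,a}|\,p_a$. Hence $\chi_a(u_k)\geq|(l_k)_{a+1,a}|^{-1}\to\infty$.
\end{proof}

\section{Rows of the Farey triangulation}
In this section, we attach $n-1$ increasing functions to a positive map. We then show that their values at the integers can be read off from the rows.

\subsection{Horocyclic lengths}
Let $\xi$ be a positive map defined on $\QP^1$ or on $\RP^1=\R\cup\{\infty\}$. We say that $\xi$ is in \emph{normal form} if the triple $(\xi(\infty),\xi(0),\xi(1))$ is. In that case, for $t\neq\infty$ we write $\xi(t)=u(t)O$ with $u(t)\in U$.

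\begin{definition}
The \emph{horocyclic functions} of a positive map in normal form are $f_a(t):=\chi_a(u(t))$, for $a=1,\dots,n-1$. The horocyclic functions of any positive map are those of its normal form.
\end{definition}

\begin{lem}\label{horo}
Let $\xi$ be in normal form.
\begin{enumerate}
\item If $t<t'$, then $u(t)^{-1}u(t')\in U_{>0}$. In particular, each $f_a$ is strictly increasing, with $f_a(0)=0$ and $f_a(1)=1$.
\item The map $\xi$ is continuous at $\infty$ if and only if $\lim_{t\to\pm\infty}f_a(t)=\pm\infty$ for all $a$.
\end{enumerate}
\end{lem}

\begin{proof}
List the points $0,1,t,t'$ in increasing order. By positivity, one diagonal matrix $d$ conjugates $u(q)^{-1}u(q')$ into $U_{>0}$ for all $q<q'$ in this list. Since $\chi_a(u(0)^{-1}u(1))>0$ for all $a$, the entries of $d$ have the same sign, so conjugation by $d$ preserves $U_{>0}$. This proves (1). For (2), apply Lemma \ref{fan} along sequences that increase to $+\infty$ and, after conjugating by $\epsilon$, along sequences that decrease to $-\infty$.
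\end{proof}

If $W$ is a subspace complementary to $E^a$, let $\theta_a(W)$ be the unique number with $e_{a+1}+\theta_a(W)e_a\in W+E^{a-1}$. Note that $\theta_a(uO^{n-a})=\chi_a(u)$ for $u\in U$. For a positive triple $(E,B,C)$ and $1\leq c\leq n-a$, put $b:=n-a-c$ and
\[h_{a,c}(B,C):=\theta_a(B^{b}+C^c)-\theta_a(B^{b+1}+C^{c-1}).\]
The sum of these numbers telescopes:
\begin{equation}\label{eq:telescope}
\sum_{c=1}^{n-a}h_{a,c}(B,C)=\theta_a(C^{n-a})-\theta_a(B^{n-a}).
\end{equation}
The next proposition is the known expression of the Goncharov-Shen potential in coordinates \cite{GS, HS}. We include the computation to fix the conventions.

\begin{prop}\label{potential}
Let $(E,C',B,C)$ be positive, and form the determinants $\Delta_{a,b,c}$ of $(E,B,C)$ using the standard basis for $E$. Then
\begin{equation}\label{eq:h}
h_{a,c}(B,C)=-\frac{\Delta_{a+1,b,c-1}\,\Delta_{a-1,b+1,c}}{\Delta_{a,b+1,c-1}\,\Delta_{a,b,c}}.
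\end{equation}
Consequently,
\[\frac{h_{a,c}(B,C)}{h_{a,c+1}(B,C)}=T_{abc}(E,B,C)\ \text{ if }b\geq1,\qquad\frac{h_{a,n-a}(C',B)}{h_{a,1}(B,C)}=D_a(E,B,C,C').\]
\end{prop}

\begin{proof}
Put $[v,v']:=\alpha^{a-1}\wedge v\wedge v'\wedge\beta^b\wedge\gamma^{c-1}$, which is an area form on the plane $\R^n/(E^{a-1}+B^b+C^{c-1})$. Let $p$ be the $(b+1)$-st basis vector of $B$ and $q$ the $c$-th basis vector of $C$. By the definition of $\theta_a$ and the Pl\"ucker relation,
\[h_{a,c}(B,C)=-\frac{[e_{a+1},q]}{[e_a,q]}+\frac{[e_{a+1},p]}{[e_a,p]}=-\frac{[e_a,e_{a+1}]\,[p,q]}{[e_a,p]\,[e_a,q]}.\]
Here $[e_a,e_{a+1}]=\Delta_{a+1,b,c-1}$, $[p,q]=(-1)^{c-1}\Delta_{a-1,b+1,c}$, $[e_a,p]=(-1)^b\Delta_{a,b+1,c-1}$ and $[e_a,q]=(-1)^{b+c-1}\Delta_{a,b,c}$. This gives \eqref{eq:h}, and the two ratios follow by substitution.
\end{proof}

\subsection{Rows and windows}
The Farey triangulation of the upper half plane $\Hb^2$ is the $\PSL(2,\Z)$-orbit of the ideal triangle $(\infty,0,1)$. Its set of vertices is $\QP^1$. Let $\xi:\QP^1\to\Fmc$ be positive, let $p\in\QP^1$, and let $(q_k)_{k\in\Z}$ be the neighbors of $p$ in cyclic order. When $p=\infty$ we take $q_k=k$. The \emph{coordinates} of $\xi$ are the numbers
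\begin{align*}
\sigma_a(p,q_k)&:=\log D_a\big(\xi(p),\xi(q_k),\xi(q_{k+1}),\xi(q_{k-1})\big),\\
\tau_{abc}(p,q_k,q_{k+1})&:=\log T_{abc}\big(\xi(p),\xi(q_k),\xi(q_{k+1})\big).
\end{align*}
They satisfy $\sigma_a(p,q)=\sigma_{n-a}(q,p)$ and $\tau_{abc}(p,q,q')=\tau_{bca}(q,q',p)$. The space $\Xmc$ consists of all families of real numbers with these two symmetries, and carries the product topology.

Apply Theorem \ref{FGthm} to an exhaustion of the Farey triangulation by polygons. It shows that each $x\in\Xmc$ is the family of coordinates of a unique positive map $\xi_x:\QP^1\to\Fmc$ in normal form, and that $\xi_x(t)$ depends continuously on $x$ for each $t\in\QP^1$.

\begin{definition}\label{def:row}
Let $1\leq a\leq n-1$ and $r:=n-a$. The \emph{$a$-th row} of $x$ at $p$ is the sequence $(y_j)_{j\in\Z}$ given by
\[y_{kr}:=\sigma_a(p,q_k),\qquad y_{kr+c}:=\tau_{a,r-c,c}(p,q_k,q_{k+1})\quad\text{for }1\leq c\leq r-1.\]
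Its \emph{weights} are defined by $w_0=1$ and $w_{j-1}/w_j=e^{y_j}$. Its \emph{row function} is the continuous function $\varphi:\R\to\R$ with $\varphi(0)=0$ and slope $w_j$ on $[j,j+1]$.
\end{definition}

Throughout, $r$ stands for $n-a$. For an increasing function $\varphi$ and $\rho>0$, put
\[S\varphi(t,\rho):=\log\frac{\varphi(t+\rho)-\varphi(t)}{\varphi(t)-\varphi(t-\rho)}.\]
For the window $\omega=(p,a,m,k)$, formula \eqref{eq:s} reads $s_x(\omega)=S\varphi(m,k)$. When $k=1$ this equals $-y_m$. Every coordinate lies in some row, so $s_x$ determines $x$, and $\|x\|_\infty\leq\|s_x\|_\infty$.

The group $\PSL(2,\Z)$ acts on $\Xmc$ and on $\Wmc$, and $s_x(\omega)$ is invariant under the diagonal action. Since the action on vertices is transitive, it is enough to interpret the rows at $\infty$.

\begin{prop}\label{rowfunction}
Let $f_a$ be the horocyclic functions of $\xi_x$, and let $\varphi_a$ be the function of the $a$-th row of $x$ at $\infty$. Then $f_a(k)=\varphi_a(rk)/\varphi_a(r)$ for all $k\in\Z$.
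\end{prop}

\begin{proof}
By Proposition \ref{potential}, there is a constant $\lambda$ so that $h_{a,c}(\xi_x(k),\xi_x(k+1))=\lambda w_{kr+c-1}$ for all $k\in\Z$ and $1\leq c\leq r$. By \eqref{eq:telescope} we get $f_a(k)=\lambda\varphi_a(rk)$, and $f_a(1)=1$ determines $\lambda$.
\end{proof}

\section{Continuous positive maps}
In this section, we prove Theorem \ref{contthm} and give two criteria for the uniform convergence of positive maps.

\subsection{Extension to the circle}

\begin{proof}[Proof of Theorem \ref{contthm}]
Write $\xi=\xi_x$. By Lemma \ref{horo}(2) and Proposition \ref{rowfunction}, the map $\xi:\QP^1\to\Fmc$ is continuous at $\infty$ if and only if both series diverge for each row at $\infty$. Using the action of $\PSL(2,\Z)$, the same holds at every vertex. So the condition is necessary.

Now suppose that it holds. Then each $f_a:\Q\to\R$ is continuous, increasing, and unbounded in both directions. We claim that $f_a$ has no jump at any irrational number $t$. Let $I_0\supset I_1\supset\cdots$ be the intervals containing $t$ that are bounded by Farey edges, where $I_0$ has integer endpoints. Each $I_k$ is cut into two by the third vertex of a Farey triangle, and $I_{k+1}$ is one of the two pieces. Let $L_k$ be the increase of $f_a$ over $I_k$. This is a decreasing sequence, and we need to show that it tends to $0$.

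The intervals $I_k$ shrink to $t$, so neither of their endpoints is eventually constant. Hence there are infinitely many $k$ for which $I_k$ and $I_{k-2}$ have no common endpoint. For such a $k$, write $I_{k-2}=[t_1,t_5]$ and $I_k=[t_2,t_4]$, and let $t_3$ be the vertex that cuts $I_k$. The points $t_1<\dots<t_5$ span a pentagon made of three Farey triangles. Since $x$ is bounded, Theorem \ref{FGthm} shows that $[\xi(t_1),\dots,\xi(t_5)]$ lies in a compact subset of $\Conf_5$ that does not depend on $k$. By Lemma \ref{trap}, the configuration $[\xi(\infty),\xi(t_2),\xi(t_3),\xi(t_4)]$ lies in a fixed compact subset of $\Conf_4$.

The ratio $\chi_a(u_2)/\chi_a(u_1)$, where $u_1,u_2$ are the increments, is a continuous positive function on $\Conf_4$. So there is a constant $K$ with
\[\frac1K\leq\frac{f_a(t_4)-f_a(t_3)}{f_a(t_3)-f_a(t_2)}\leq K.\]
Thus $L_{k+1}\leq\frac{K}{K+1}L_k$ for infinitely many $k$, which proves the claim.

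Therefore each $f_a$ extends to a homeomorphism of $\R$. Apply Lemma \ref{minors}(1) to $u(t)^{-1}u(t')$. It shows that $u:\Q\to U$ is bounded and uniformly continuous on bounded sets, so $u$ extends continuously to $\R$. If $t<t'$ are real, choose rationals $t<q<q'<t'$. Then $u(t)^{-1}u(t')$ is a product of three elements of $U_{\geq0}$, one of which is $u(q)^{-1}u(q')\in U_{>0}$. Hence the extension of $\xi$ is positive. It is continuous at $\infty$ by Lemma \ref{horo}(2).
\end{proof}

When the extension exists, we also denote it by $\xi_x$.

\subsection{Convergence of positive maps}

\begin{lem}\label{uniform}
Let $\eta_j,\eta:\RP^1\to\Fmc$ be positive maps, with $\eta$ continuous. If $\eta_j\to\eta$ pointwise on a dense subset of $\RP^1$, then $\eta_j\to\eta$ uniformly.
\end{lem}

\begin{proof}
It suffices to show that $\eta_j(t_j)\to\eta(t)$ whenever $t_j\to t$. In the dense subset, choose a point $z\neq t$, and sequences $b_i$ and $c_i$ that tend to $t$ strictly from opposite sides. If $i=i(j)$ tends to infinity slowly enough, then $(z,b_{i},t_j,c_{i})$ is cyclically ordered for large $j$, and both $\eta_j(b_{i})$ and $\eta_j(c_{i})$ tend to $\eta(t)$. Since $\eta(z)$ is transverse to $\eta(t)$, Lemma \ref{squeeze} applies.
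\end{proof}

\begin{prop}\label{control}
Let $\eta_j:\RP^1\to\Fmc$ be positive maps in normal form. Suppose that for each $a$, their horocyclic functions $f_{j,a}$ converge pointwise to a homeomorphism $f_a$ of $\R$. Then $\eta_j$ converges uniformly to a continuous positive map $\eta$ in normal form. This map depends only on $f_1,\dots,f_{n-1}$: we have $\eta(t)=u(t)O$, where
\begin{equation}\label{eq:integral}
u(t)_{i,l}=\int_0^tu(z)_{i,l-1}\,df_{l-1}(z)\qquad\text{for }i<l.
\end{equation}
\end{prop}

\begin{proof}
By induction on $l-i$, the Stieltjes integrals \eqref{eq:integral} define a continuous map $u:\R\to U$. Write $\eta_j(t)=u_j(t)O$. We prove by the same induction that $u_j(t)_{i,l}\to u(t)_{i,l}$ for all $t$. The case $l=i$ is trivial.

Fix $t$, and let $I$ be the closed interval with endpoints $0$ and $t$. By Lemma \ref{minors}(1), applied to $u_j(z)$ if $z>0$ and to its inverse if $z<0$, the entries of $u_j$ are bounded on $I$ by a constant $C$ that does not depend on $j$. Let $0<\delta\leq1$, and choose a partition of $I$ so that every $f_a$ increases by less than $\delta$ on each piece. The same then holds for every $f_{j,a}$ when $j$ is large. For a piece $[z,z']$, put $v:=u_j(z)^{-1}u_j(z')\in U_{>0}$. Then
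\[u_j(z')_{i,l}-u_j(z)_{i,l}=u_j(z)_{i,l-1}\,\chi_{l-1}(v)+\sum_{h=i}^{l-2}u_j(z)_{i,h}\,v_{h,l},\]
where $\chi_{l-1}(v)=f_{j,l-1}(z')-f_{j,l-1}(z)$. By Lemma \ref{minors}(1), the last sum has absolute value at most $nC\delta\,\chi_{l-1}(v)$.

Now add these equations over the partition. By the inductive hypothesis, as $j\to\infty$ the sum of the first terms tends to a Riemann-Stieltjes sum for the integral over $I$. The other terms contribute at most $nC\delta\,|f_{j,l-1}(t)|$. Letting $\delta$ and the mesh of the partition tend to $0$ completes the induction.

For $t<t'$, the matrix $u(t)^{-1}u(t')$ is a limit of elements of $U_{>0}$, so it lies in $U_{\geq0}$. Every $\chi_a$ is positive on it because $f_a$ is strictly increasing. Cutting $[t,t']$ into $n^2$ pieces and using Lemma \ref{minors}(3), we see that it lies in $U_{>0}$. So $\eta$, extended by $\eta(\infty)=E$, is positive. It is continuous by Lemma \ref{horo}(2), and the convergence is uniform by Lemma \ref{uniform}.
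\end{proof}

\section{Quasisymmetric positive maps}
In this section, we study the limits of rescalings of the maps $\xi_x$ with $s_x$ bounded, and use them to prove Theorem \ref{mainthm}.

\subsection{Rescaled limits}
An increasing homeomorphism $\varphi$ of $\R$ is \emph{$K$-quasisymmetric} if $|S\varphi|\leq\log K$. We use the classical fact that the $K$-quasisymmetric homeomorphisms fixing $0$ and $1$ form a compact family for locally uniform convergence \cite{BA}.

\begin{lem}\label{scalar}
Let $\varphi:\R\to\R$ be strictly increasing, and affine on $[m,m+1]$ for all $m\in\Z$. If $|S\varphi(m,k)|\leq\log K$ for all integers $m$ and $k\geq1$, then $\varphi$ is a $4K^8$-quasisymmetric homeomorphism.
\end{lem}

\begin{proof}
Let $\mu(I)$ be the increase of $\varphi$ over an interval $I$. We have $\mu([0,2k])\geq(1+K^{-1})\mu([0,k])$, and similarly on the negative side, so $\varphi$ is surjective.

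Let $I$ and $J$ be adjacent intervals of length $\rho$. If $\rho\leq4$, then any two slopes of $\varphi$ on $I\cup J$ have ratio at most $K^8$, so $\mu(I)\leq K^8\mu(J)$. If $\rho>4$, then $J$ contains an interval $J'$ with integer endpoints and length greater than $\rho/2$. The interval $I$ is covered by the first four translates of $J'$ by its own length in one direction, so $\mu(I)\leq4K^4\mu(J)$.
\end{proof}

Let $\Xmc_M:=\{x\in\Xmc:\|s_x\|_\infty\leq M\}$. This set is $\PSL(2,\Z)$-invariant. It is closed and consists of coordinates bounded by $M$, so it is compact. If $x\in\Xmc_M$, then all the row functions of $x$ are surjective by Lemma \ref{scalar}. So Theorem \ref{contthm} shows that $\xi_x$ extends to a continuous positive map.

\begin{prop}\label{compact}
Let $x_j\in\Xmc_M$, let $k_j$ be positive integers, and let $\eta_j$ be the normal form of the map $t\mapsto\xi_{x_j}(k_jt)$. Along a subsequence, $\eta_j$ converges uniformly to a continuous positive map $\eta$, and one of the following holds.
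\begin{enumerate}
\item[(A)] The sequence $k_j=k$ is constant, $x_j\to x\in\Xmc_M$, and $\eta$ is the normal form of $t\mapsto\xi_x(kt)$.
\item[(B)] The sequence $k_j$ tends to infinity. If $\varphi_{j,a}$ is the function of the $a$-th row of $x_j$ at $\infty$, then
\[\psi_{j,a}(t):=\frac{\varphi_{j,a}(rk_jt)}{\varphi_{j,a}(rk_j)}\]
converges locally uniformly to a homeomorphism $f_a$ of $\R$, and $\eta$ is given by \eqref{eq:integral}.
\end{enumerate}
\end{prop}

\begin{proof}
If $k_j$ has a constant subsequence, use the compactness of $\Xmc_M$ to assume that $x_j\to x$. Then $\eta_j\to\eta$ pointwise on $\QP^1$, and Lemma \ref{uniform} gives (A).

Otherwise $k_j\to\infty$. By Lemma \ref{scalar}, the maps $\psi_{j,a}$ are uniformly quasisymmetric, and they fix $0$ and $1$. So along a subsequence they converge locally uniformly to homeomorphisms $f_a$. By Proposition \ref{rowfunction}, the $a$-th horocyclic function of $\eta_j$ agrees with $\psi_{j,a}$ on $\frac1{k_j}\Z$. Being increasing, it also converges to $f_a$. Proposition \ref{control} gives (B).
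\end{proof}

Let $m_k\in\PSL(2,\R)$ be the dilation $t\mapsto kt$, let $\ii=\sqrt{-1}$, and consider the compact set
\[Z:=\{c\in\PSL(2,\R):|\mathrm{Re}\,c(\ii)|\leq\tfrac12,\ \tfrac12\leq\mathrm{Im}\,c(\ii)\leq1\}.\]
Every $g\in\PSL(2,\R)$ can be written as
\begin{equation}\label{eq:reduction}
g=\gamma\,m_k\,c,\qquad\gamma\in\PSL(2,\Z),\quad k\in\Z_{\geq1},\quad c\in Z.
\end{equation}
Indeed, choose $\gamma$ so that $z=\gamma^{-1}g(\ii)$ lies in the standard fundamental domain, and let $k=\lceil\mathrm{Im}\,z\rceil$.

\begin{prop}\label{bounds}
\
\begin{enumerate}
\item If $x\in\Xmc_M$, then $\|\Phi_{\xi_x}\|_\infty$ is bounded in terms of $M$ and $n$.
\item If $\xi$ is a continuous positive map with $\|\Phi_\xi\|_\infty\leq B$, then its coordinates lie in $\Xmc_M$, where $M$ depends only on $B$ and $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (1) fails. By \eqref{eq:reduction} and the invariance of $\Xmc_M$, there are $x_j\in\Xmc_M$, integers $k_j\geq1$ and $c_j\in Z$ so that $|\Phi_{\eta_j}(c_j)|\to\infty$, with $\eta_j$ as in Proposition \ref{compact}. Along a subsequence, $c_j\to c$ and $\eta_j$ converges uniformly to a continuous positive map $\eta$. Then $\Phi_{\eta_j}(c_j)\to\Phi_\eta(c)$, which is a contradiction.

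For (2), it suffices to consider a row at $\infty$, with row function $\varphi_a$. Every coordinate of $\xi$ is an entry of $\Phi_\xi(\gamma)$ for some $\gamma\in\PSL(2,\Z)$, so it is bounded by $B$. For integers $m$ and $k\geq1$, Proposition \ref{rowfunction} gives
\[S\varphi_a(rm,rk)=Sf_a(m,k).\]
The right hand side is the continuous function $\log(\chi_a(u_2)/\chi_a(u_1))$ on $\Conf_4$, evaluated at the configuration with invariants $\Phi_\xi(g)$, where $g(t)=m+kt$. It is therefore bounded in terms of $B$ and $n$.

By Lemma \ref{scalar}, after rescaling by $r$, the piecewise affine function that interpolates $\varphi_a$ on $r\Z$ is quasisymmetric with a constant that depends only on $B$ and $n$. Its slope is an average of $r$ consecutive weights, so it differs from the slope of $\varphi_a$ by a factor of at most $e^{nB}$. This bounds $S\varphi_a$.
\end{proof}

\subsection{Comparing two positive maps}
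We now locate each window in $\Hb^2$. The \emph{center} of the window $(\infty,a,m,k)$ is the point $(m+k\ii)/r$. The centers $z(\omega)$ of all other windows are defined by $\PSL(2,\Z)$-equivariance.

The centers of the windows at $\infty$ lie in the horoball $\{\mathrm{Im}\,z\geq1/n\}$. The translates of this horoball form a locally finite family, and those that are not based at $\infty$ lie in $\{\mathrm{Im}\,z\leq n\}$. In particular, only finitely many windows have their center in a given compact set.

\begin{prop}\label{compare}
Let $x_j,x_j'\in\Xmc_M$ and $o_j\in\Hb^2$. The following are equivalent.
\begin{enumerate}
\item[(a)] For all $R>0$, $\ \sup\{|\Phi_{\xi_{x_j}}(g)-\Phi_{\xi_{x_j'}}(g)|:d(g(\ii),o_j)\leq R\}\to0$.
\item[(b)] For all $R>0$, $\ \sup\{|s_{x_j}(\omega)-s_{x_j'}(\omega)|:d(z(\omega),o_j)\leq R\}\to0$.
\end{enumerate}
Here $d$ is the hyperbolic distance, and an empty supremum is $0$.
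\end{prop}

\begin{proof}
Each condition holds if and only if every subsequence has a further subsequence along which it holds, so we may pass to subsequences. Neither condition changes if we move the points $o_j$ by a bounded distance, or apply an element of $\PSL(2,\Z)$ to each triple $(x_j,x_j',o_j)$. By \eqref{eq:reduction}, we may therefore assume that $o_j=k_j\ii$. Apply Proposition \ref{compact} to both $x_j$ and $x_j'$, and let $\eta$ and $\eta'$ be the limits. We will show that (a) and (b) are each equivalent to $\eta=\eta'$.

We have $\Phi_{\xi_{x_j}}(m_{k_j}c)=\Phi_{\eta_j}(c)\to\Phi_\eta(c)$ uniformly for $c$ in compact sets, and similarly for $x_j'$. So (a) holds if and only if $\Phi_\eta=\Phi_{\eta'}$. The restriction of $\Phi_\eta$ to $\PSL(2,\Z)$ gives the coordinates of $\eta$, and these determine a continuous positive map in normal form. Hence (a) is equivalent to $\eta=\eta'$.

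In case (A), $o_j$ is constant. So (b) says that the limits $x$ and $x'$ satisfy $s_x=s_{x'}$. This is equivalent to $x=x'$, and hence to $\eta=\eta'$.

In case (B), fix $R$. For large $j$, every window with center within distance $R$ of $k_j\ii$ is a window at $\infty$. If $\omega=(\infty,a,m,k)$, then
\[z(\omega)=k_j(t+\rho\ii)\quad\text{and}\quad s_{x_j}(\omega)=S\psi_{j,a}(t,\rho),\qquad\text{where }(t,\rho)=\Big(\frac{m}{rk_j},\frac{k}{rk_j}\Big).\]
These points $(t,\rho)$ form grids whose mesh tends to $0$, and $S\psi_{j,a}\to Sf_a$ uniformly on compact subsets of $\{\rho>0\}$. The same holds for $x_j'$, with limits $f_a'$. So (b) holds if and only if $Sf_a=Sf_a'$ for all $a$.

If $Sf_a$ is known, then any two of the values $f_a(t-\rho)$, $f_a(t)$, $f_a(t+\rho)$ determine the third. Starting from $f_a(0)=0$ and $f_a(1)=1$, this determines $f_a$ on the integers, then on the dyadic rationals, and hence on $\R$. Thus (b) holds if and only if $f_a=f_a'$ for all $a$. By \eqref{eq:integral}, this is equivalent to $\eta=\eta'$.
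\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Statement (1) follows from Proposition \ref{bounds}.

For (2), note that a symmetric map is quasisymmetric because $\Phi_\xi$ is continuous, and that $c_0(\Wmc)\subset\ell^\infty(\Wmc)$. So under either hypothesis, $x\in\Xmc_M$ for some $M$. Apply Proposition \ref{compare} with $x_j=x$ and $x_j'=0$. We have $s_0=0$, and $\Phi_{\xi_0}=0$ because $\xi_0$ is the Veronese flag curve. Condition (a) holds for all sequences $o_j$ that leave every compact set if and only if $\xi_x$ is symmetric. Since the centers of the windows are locally finite, (b) holds for all such sequences if and only if $s_x\in c_0(\Wmc)$.

For (3), the map is injective because $s_x$ determines $x$. Let $\xi_{x_j}$ and $\xi_x$ be quasisymmetric, and suppose that one of the sequences
\[\|\Phi_{\xi_{x_j}}-\Phi_{\xi_x}\|_\infty,\qquad\|s_{x_j}-s_x\|_\infty\]
tends to $0$. By Proposition \ref{bounds}, all the $x_j$ and $x$ lie in one set $\Xmc_M$. Apply Proposition \ref{compare} with $x_j'=x$. The first sequence tends to $0$ if and only if (a) holds for every choice of $o_j$, and the second does so if and only if (b) holds for every choice of $o_j$. Hence both sequences tend to $0$.
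\end{proof}

\begin{remark}
No row can be left out of the criterion. Fix $a$, give the $a$-th row at $\infty$ the weights $w_j=\max(1,j)$, and set all the remaining coordinates equal to $0$. Any other row has fewer than $2n$ non-zero entries, each of absolute value at most $\log2$, so $s_x$ is bounded on the windows of the other rows. But $s_x(\infty,a,0,k)\to\infty$ as $k\to\infty$. Thus $\xi_x$ extends continuously by Theorem \ref{contthm}, but is not quasisymmetric, even though its coordinates tend to $0$.
\end{remark}

\section{Surfaces and convex domains}
We conclude with three consequences of Theorem \ref{mainthm}.

\subsection{Pinched decorations}
The first extends the sufficient condition of Penner and Sullivan \cite{Penner} to all $n$. A \emph{decoration} of a positive map $\xi:\QP^1\to\Fmc$ is a choice of a basis adapted to $\xi(p)$ for each $p$. It assigns determinants $\Delta_{a,b,c}$ to each Farey triangle. When $n=2$, these include Penner's $\lambda$-lengths.

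\begin{cor}
Suppose that $\xi$ has a decoration with $1/K\leq|\Delta_{a,b,c}|\leq K$ for all Farey triangles and all $a,b,c\geq0$ with $a+b+c=n$. Then $\xi$ extends to a quasisymmetric positive map.
\end{cor}

\begin{proof}
Along a row, the expressions on the right of \eqref{eq:h} have the same consecutive ratios as the weights. So any two weights in a row have ratio at most $K^8$, and $\|s_x\|_\infty\leq8\log K$.
\end{proof}

\subsection{Surfaces of infinite type}
For the other two consequences we need to change the parameterization of the circle.

\begin{lem}\label{onevertex}
A continuous positive map $\xi$ is quasisymmetric if and only if its horocyclic functions are quasisymmetric. In particular, the class of quasisymmetric positive maps is preserved by precomposition with quasisymmetric homeomorphisms of $\RP^1$.
\end{lem}

\begin{proof}
The number $Sf_a(t,\rho)$ is a continuous function of $\Phi_\xi(g)$, where $g(z)=t+\rho z$. This proves one implication. For the other, write any sequence in $\PSL(2,\R)$ as $b_jc_j$, with $b_j$ affine and $c_j\in\mathrm{PSO}(2)$. The horocyclic functions of $\xi\circ b_j$ are uniformly quasisymmetric and fix $0$ and $1$. By Proposition \ref{control}, a subsequence of the normal forms of $\xi\circ b_j$ converges uniformly to a continuous positive map. So $\Phi_\xi(b_jc_j)$ has a convergent subsequence, and $\Phi_\xi$ is bounded.

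The last statement is clear for elements of $\PSL(2,\R)$. For homeomorphisms that fix $\infty$, it holds because the quasisymmetric homeomorphisms of $\R$ form a group.
\end{proof}

For a Fuchsian group $\Gamma$, let $\Hmc_n(\Gamma)\subset\Hmc_n$ consist of the maps that are equivariant for some representation $\Gamma\to\PGL(n,\R)$. We do not assume that $\Gamma$ is finitely generated.

\begin{cor}
Suppose that $\Gamma$ preserves the image of the Farey triangulation under a quasisymmetric homeomorphism $h$. Then taking the coordinates of $\xi\circ h$ identifies $\Hmc_n(\Gamma)$ with the set of $h^{-1}\Gamma h$-invariant $x\in\Xmc$ for which $s_x$ is bounded.
\end{cor}

\begin{proof}
The group $h^{-1}\Gamma h$ preserves the Farey triangulation and the orientation, so it lies in $\PSL(2,\Z)$. An element $\gamma\in\PSL(2,\Z)$ fixes $x$ if and only if $\xi_x\circ\gamma=g\circ\xi_x$ for some $g\in\PGL(n,\R)$, and then $g$ is unique. Now apply Theorem \ref{mainthm} and Lemma \ref{onevertex}.
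\end{proof}

\subsection{Gromov hyperbolic convex domains}
Let $n=3$, and write the points of $\RP^2$ outside the line $E^2$ as $[Y:X:1]$. Suppose that $\xi$ is a continuous positive map in normal form. Applying Proposition \ref{control} to a constant sequence, we see that the point $\xi^1(t)$ is given by $X=f_2(t)$ and $Y=\int_0^tf_1\,df_2$, and that the line $\xi^2(t)$ has slope $f_1(t)$. So $\xi$ is the curve of tangent flags of a strictly convex domain $\Omega_\xi=\{Y>G(X)\}$ with $C^1$ boundary, where $G'=f_1\circ f_2^{-1}$.

Conversely, up to a projective transformation, every strictly convex $C^1$ domain is $\{Y>G(X)\}$, where $G(0)=0$ and $G'$ is a homeomorphism of $\R$ fixing $0$ and $1$. By strict convexity, the matrices $u(t)$ with entries $u_{1,2}=G'(t)$, $u_{1,3}=G(t)$, $u_{2,3}=t$ satisfy $u(t)^{-1}u(t')\in U_{>0}$ for $t<t'$. So they define a continuous positive map with horocyclic functions $G'$ and the identity.

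Benoist \cite{Benoist} proved that the Hilbert metric of a properly convex domain $\Omega$ is Gromov hyperbolic if and only if every properly convex limit of projective images of $\Omega$ is strictly convex, and that $\partial\Omega$ is then $C^1$. In the plane, it is equivalent to ask that no such limit is a triangle \cite{Benoist, Benzecri}.

We also use the elementary flows of Wienhard-Zhang \cite[Section 4]{WZ} on marked strictly convex $C^1$ domains. Their eruption flow on a Farey triangle translates the coordinate of that triangle, and changes no coordinate outside the triangle and its three sides. Their shearing and bulging flows on a Farey edge translate the two coordinates of that edge in independent directions, and change no other coordinate. So every finitely supported $x\in\Xmc$ is reached from the ellipse by finitely many of these flows.

\begin{cor}
Let $\Omega\subset\RP^2$ be a properly convex domain.
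\begin{enumerate}
\item The Hilbert metric of $\Omega$ is Gromov hyperbolic if and only if $\Omega$ is projectively equivalent to $\Omega_{\xi_x}$ for some $x\in\Xmc$ with $s_x$ bounded.
\item In that case, $\xi_x$ is a uniform limit of curves obtained from the ellipse by finitely many elementary flows on the Farey triangulation.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $s_x$ is bounded. By Theorem \ref{mainthm}, the triple ratios of all triples of flags tangent to $\Omega_{\xi_x}$ lie in a compact subset of $(0,\infty)$. Assume that projective images of $\Omega_{\xi_x}$ converge to a triangle, and choose a point in the interior of each side. These points and sides form three flags that are limits of tangent flags, so their triple ratio lies in the same compact set. But this triple ratio tends to $0$ or $\infty$ when one of the points approaches a vertex. This contradiction shows that $\Omega_{\xi_x}$ is Gromov hyperbolic.

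Now let $\Omega=\{Y>G(X)\}$ be Gromov hyperbolic. By Lemma \ref{onevertex} and Theorem \ref{mainthm}, it suffices to show that $G'$ is quasisymmetric, which we do by a rescaling argument as in \cite{Benoist}. If $SG'$ is unbounded, then $\Omega$ has affine images $\{Y>G_j(X)\}$ with
\[G_j(0)=G_j'(0)=0,\qquad G_j'(1)=1,\qquad G_j'(-1)\to0.\]
For large $j$, these domains contain $\{|X|<1,\,Y>1\}$ and lie in the projective triangle $\{Y>0,\,Y>X-1\}$. So a subsequence converges to a properly convex domain. Its boundary contains the segment $\{-1\leq X\leq0,\,Y=0\}$, which contradicts Benoist's criterion. This proves (1).

For (2), truncate $x$ to larger and larger finite sets of edges and triangles. The corresponding curves in normal form converge to $\xi_x$ pointwise on $\QP^1$, and hence uniformly by Lemma \ref{uniform}.
\end{proof}

\begin{thebibliography}{Ben03}

\bibitem[BA56]{BA}
Arne Beurling and Lars Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

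\bibitem[BD14]{BD}
Francis Bonahon and Guillaume Dreyer, \emph{Parameterizing {H}itchin components}, Duke Math. J. \textbf{163} (2014), no.~15, 2935--2975.

\bibitem[Ben60]{Benzecri}
Jean-Paul Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France \textbf{88} (1960), 229--332.

\bibitem[Ben03]{Benoist}
Yves Benoist, \emph{Convexes hyperboliques et fonctions quasisym\'etriques}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{97} (2003), 181--237.

\bibitem[FG06]{FG}
Vladimir Fock and Alexander Goncharov, \emph{Moduli spaces of local systems and higher {T}eichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[FG07]{FGconvex}
Vladimir Fock and Alexander Goncharov, \emph{Moduli spaces of convex projective structures on surfaces}, Adv. Math. \textbf{208} (2007), no.~1, 249--273.

\bibitem[GS15]{GS}
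Alexander Goncharov and Linhui Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. \textbf{202} (2015), 487--633.

\bibitem[HS23]{HS}
Yi Huang and Zhe Sun, \emph{Mc{S}hane identities for higher {T}eichm\"uller theory and the {G}oncharov-{S}hen potential}, Mem. Amer. Math. Soc. \textbf{286} (2023), arXiv:1901.02032.

\bibitem[Lab06]{Labourie}
Fran\c{c}ois Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem[LT23]{LT}
Fran\c{c}ois Labourie and J\'er\'emy Toulisse, \emph{Quasicircles and quasiperiodic surfaces in pseudo-hyperbolic spaces}, Invent. Math. \textbf{233} (2023), 81--168.

\bibitem[Lus94]{Lusztig}
George Lusztig, \emph{Total positivity in reductive groups}, Lie theory and geometry, Progr. Math., vol. 123, Birkh\"auser, Boston, 1994, pp.~531--568.

\bibitem[Pen93]{Penner}
Robert C. Penner, \emph{Universal constructions in {T}eichm\"uller theory}, Adv. Math. \textbf{98} (1993), 143--215.

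\bibitem[RS]{RS}
J. Maxwell Riestenberg and Peter Smillie, \emph{Harmonic maps to {H}adamard spaces and a universal higher {T}eichm\"uller space}, Preprint.

\bibitem[\v{S}ar10]{Saric1}
Dragomir \v{S}ari\'c, \emph{Circle homeomorphisms and shears}, Geom. Topol. \textbf{14} (2010), 2405--2430.

\bibitem[\v{S}ar21]{Saric2}
Dragomir \v{S}ari\'c, \emph{Shears for quasisymmetric maps}, Proc. Amer. Math. Soc. \textbf{149} (2021).

\bibitem[WZ18]{WZ}
Anna Wienhard and Tengren Zhang, \emph{Deforming convex real projective structures}, Geom. Dedicata \textbf{192} (2018), 327--360, arXiv:1702.00580.

\end{thebibliography}

\end{document}
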